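\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\OL}{O_\Lambda}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]

\begin{document}
\title[The Lazer-McKenna conjecture beyond critical growth]{The two-dimensional Lazer-McKenna conjecture for nonlinearities of arbitrarily fast growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ambrosetti-Prodi problem
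$$\Delta u+g(u)=s\phi_1+h(x)\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega,$$
in an arbitrary smooth bounded domain of $\R^2$. The Lazer-McKenna conjecture predicts that the number of solutions tends to infinity with $s$ if $g$ is superlinear and does not grow too fast. We show that in the plane there is no growth threshold. For a class of nonlinearities which contains the critical one $e^{u^2}$, all $e^{u^p}$ with $p>2$, the iterated exponentials, and convex functions growing faster than any prescribed one, there are at least $s^\theta$ solutions for every large $s$. Here $\theta>0$ is an absolute constant. The solutions concentrate along a component of $\partial\Omega$ and differ in the number of small oscillations they make along it.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Let $\Omega$ be a smooth bounded domain in $\R^2$. We are interested in the number of solutions, for large $s>0$, of
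\begin{equation}\label{P}
\begin{cases}\Delta u+g(u)=s\phi_1+h(x)&\hbox{ in }\Omega,\\ u=0&\hbox{ on }\partial\Omega.\end{cases}
\end{equation}
Here $h\in C^{0,\alpha}(\bar\Omega)$ is fixed and $\phi_1>0$ is a Dirichlet eigenfunction of $-\Delta$ for its first eigenvalue $\lambda_1$.

The study of \eqref{P} goes back to Ambrosetti and Prodi \cite{AP} and to Berger and Podolak \cite{BP}. They found exactly two solutions for large $s$ when $g$ is strictly convex and its slope crosses only $\lambda_1$. Lazer and McKenna \cite{LM} expected more solutions as more eigenvalues are crossed. For finite slopes Dancer \cite{Da} gave a counterexample. The conjecture which carries their names in the superlinear case reads as follows: if
$$\nu=\lim_{t\to-\infty}\frac{g(t)}t<\lambda_1,\qquad \lim_{t\to+\infty}\frac{g(t)}t=+\infty,$$
and $g$ does not grow too fast, then the number of solutions tends to infinity as $s\to+\infty$.

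\medskip
This has been confirmed for subcritical power nonlinearities by Dancer and Yan \cite{DY1,DY2} and Dancer and Santra \cite{DS}, and for the critical power in high dimensions by Li, Yan and Yang \cite{LYY} and Wei and Yan \cite{WY}. Low dimensions behave differently, see Druet \cite{Dr}. In the plane, del Pino and Mu\~noz \cite{DM} proved it for $g(u)=e^u$; see \cite{Zh} for extensions. All these solutions are made of spikes or bubbles. Supercritical powers were treated in \cite{DY3} in partially symmetric domains.

The question of what ``too fast'' should mean was raised in \cite{DM}, where it is suggested that Lazer and McKenna had in mind growth at most critical. In the plane this is the Trudinger-Moser growth $e^{u^2}$. For such growth two solutions are known in some cases, see for instance \cite{OBR}. We know of no result giving an unbounded number of solutions in a general planar domain for a critical or supercritical $g$.

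\medskip
We prove that in two dimensions the conjecture needs no upper bound on the growth of $g$. Our hypotheses are the following.

\begin{itemize}
\item[(G1)] $g$ is locally Lipschitz on $\R$, and $g'(t)=\nu+O(t^{-2})$ as $t\to-\infty$ for some real $\nu<\lambda_1$.
\item[(G2)] For large $t$ we have $g=e^f$, where $f$ is smooth, $f'>0$, $f\to+\infty$, and as $t\to+\infty$
$$\liminf\Big|\frac{ff''}{f'^2}\Big|>0,\qquad f^{(j)}=O\Big(\frac{f'^{\,j}}{f^{j-1}}\Big)\quad\hbox{for each }j\ge2 .$$
\end{itemize}

\begin{teo}\label{T1}
There is an absolute constant $\theta>0$ with the following property. Let $\Omega\subset\R^2$ be any smooth bounded domain, let $h\in C^{0,\alpha}(\bar\Omega)$, and let $g$ satisfy {\rm(G1)} and {\rm(G2)}. Then for every sufficiently large $s$, Problem \eqref{P} has at least $s^\theta$ classical solutions.

More precisely, given a connected component $\Gamma$ of $\partial\Omega$, these solutions $u_s$ can be chosen so that, as $s\to+\infty$,
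\begin{equation}\label{lim}
\frac{u_s}s\to-\frac{\phi_1}{\lambda_1-\nu}\ \hbox{ uniformly},\qquad
\frac{g(u_s)-\nu u_s}{s}\rightharpoonup\frac{2|\nabla\phi_1|}{\lambda_1-\nu}\,d\mathcal H^1|_\Gamma
\end{equation}
as measures on $\bar\Omega$.
\end{teo}

Condition (G2) asks for regular growth, and puts no limit on its speed. Recall that the logarithmico-exponential functions are those built from $t$ and real constants by algebraic operations, $\exp$ and $\log$.

\begin{prop}\label{examples}
{\rm(a)} Condition {\rm(G2)} holds if, for large $t$, $g$ is a logarithmico-exponential function with
$$\lim_{t\to+\infty}\frac{\log\log g(t)}{\log t}=p\in(0,+\infty],\qquad p\ne1 .$$

{\rm(b)} Given any locally bounded function $\Phi$, there is a smooth convex $g$ which satisfies {\rm(G1)}, {\rm(G2)} and $g\ge\Phi$ for large $t$.
\end{prop}

Thus, under (G1), the conjecture holds for \emph{every} logarithmico-exponential nonlinearity of critical or supercritical growth. Examples are $\nu u+u_+e^{u^2}$, $\nu u+e^{u_+^p}$ with $p>1$, and $\nu u+e^{e^u}$.

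\medskip
The solutions are not made of bubbles. We start from an approximate solution with a thin layer along $\Gamma$, whose height $H$ satisfies $\log g(H)\sim2\log s$. The layer is unstable, and its linearization has small eigenvalues caused by fast oscillations along $\Gamma$. This resonance is familiar from the work of Malchiodi and Montenegro \cite{MM} and del Pino, Kowalczyk and Wei \cite{DKW}. It appears for the Liouville equation in \cite{KPV}, and for \eqref{P} with $g=|u|^p$ in \cite{KMM,Ren}. In those papers it is avoided by restricting the parameter. Karali and Sourdis \cite[Appendix B]{KS} suggested that the diverging Morse index of such layers might instead give many solutions, and so prove the conjecture for supercritical powers.

We also take the resonance as the source of multiplicity, but do not use the Morse index. We add to the layer an oscillation of size about $s^{-1/2}$, and show that its complex amplitude $z$ must solve a small perturbation of
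\begin{equation}\label{amp}
i\dot z+\delta(\tau)z+\beta(\tau)|z|^2z=0,\qquad\tau\in\R/2\pi\mathbb Z .
\end{equation}
We know almost nothing about the real function $\delta$. However, if $\beta$ does not vanish, then \eqref{amp} has infinitely many nondegenerate circles of solutions, whatever $\delta$ is. This is the mechanism of the Birkhoff-Lewis theorem \cite{BL}, and it is the reason why no value of $s$ has to be excluded.

The delicate point is to prove that $\beta\neq0$. After rescaling, the nonlinearities in (G2) all converge to $e^u$, and for $e^u$ the coefficient $\beta$ vanishes, because Stuart's periodic solutions of the Liouville equation \cite{St} all have the same period. We compute the next term and find a positive multiple of $f''(H)$. In particular our method misses $e^u$ itself, the case settled in \cite{DM}. It is also strictly two-dimensional, and we make no claim about higher dimensions.

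\medskip
The remaining sections prove Theorem \ref{T1}. A more precise version is given in Theorem \ref{T2}.

\section{Preliminaries and ansatz for the solution}

Throughout, $s$ is large, $\ve=1/s$ and $\ell=\log s$. The letters $c,C$ denote positive constants independent of $s$. We write $a\lesssim b$, or $a=O^*(b)$, if $|a|\le\ell^Cb$.

\medskip
By (G2) we have $|d\log f'/d\log f|\le C$. Hence, for large $t$,
\begin{equation}\label{f}
f^{-C}\le f'\le f^C,\qquad t\le f^C,\qquad|g^{(j)}|\le C_jf'^{\,j}g,\qquad\int^tg\sim g/f' .
\end{equation}
Fix a large $t_0\ge1$ and a smooth nondecreasing $g_+$ which vanishes on $(-\infty,t_0]$ and equals $g$ on $[t_0+1,\infty)$. By (G1) we can write $g(t)=\nu t+c_0+g_+(t)+r(t)$, with
\begin{equation}\label{r}
|r(t)|\le C\frac{1+t_+}{1+t_-},\qquad|r'(t)|\le\frac C{(1+t_-)^2}.
\end{equation}
We absorb the constant $c_0$ into $h$, and set $\omega=\phi_1/(\lambda_1-\nu)$.

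Near $\Gamma$ we use smooth conformal coordinates $(x,y)\in\T\times[0,2y_0]$, where $\T=\R/2\pi\mathbb Z$ and $\Gamma=\{y=0\}$. To obtain them, take for $y$ a suitable multiple of a positive harmonic function in a collar which vanishes on $\Gamma$, take for $x$ its conjugate, and use Hopf's lemma. Let $m\,dx\,dy$ be the area element, and put
$$Y=y/\ve,\quad m_0(x)=m(x,0),\quad m_1(x)=m_y(x,0)/m_0(x),\quad\sigma(x)=\omega_y(x,0)>0 .$$

\medskip
For each $x$, the profile $W(x,\cdot)$ of the layer is the solution of
\begin{equation}\label{W}
W_{YY}+\ve^2m_0\,g_+(W)=0,\qquad W(x,0)=0,\quad W_Y(x,0)=\sigma .
\end{equation}
It is concave, and symmetric about the point $Y_*(x)$ where it attains its maximum $H(x)$. For $Y\ge2Y_*$ it equals $b-\sigma Y$, where $b=2\sigma Y_*$. The first integral gives $2\ve^2m_0\int_0^Hg_+=\sigma^2$, so by \eqref{f}
$$f(H)\sim2\ell,\qquad H\lesssim1,\qquad\ell^{-C}\le f'(H)\le\ell^C,\qquad \ve^2m_0g(H)\sim\tfrac12\sigma^2f'(H).$$
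To rescale $W$ we define
$$q=\big(\tfrac12\ve^2m_0g'(H)\big)^{1/2}\sim\tfrac12\sigma f'(H),\qquad\eta=q(Y-Y_*),\qquad v(\eta)=f'(H)(W-H).$$
Then
\begin{equation}\label{v}
v''+\gamma(v)=0,\quad v(0)=v'(0)=0,\qquad\hbox{where }\ \gamma(v)=\frac{2g_+(H+v/f'(H))}{g(H)} .
\end{equation}
Let $\mathcal B$ be the space of $C^5$ functions on $(-\infty,1]$ for which the norm $\max_{j\le5}\sup(1+|v|)^{20}|\gamma^{(j)}(v)|$ is finite. Set $\kappa=f''(H)/f'(H)^2$. By (G2), $\kappa$ has a fixed sign and $c/\ell\le|\kappa|\le C/\ell$.

\begin{lema}\label{gamma}
Uniformly in $x$,
$$\gamma=2e^v+\kappa v^2e^v+O(\ell^{-2})\quad\hbox{in }\mathcal B .$$
Moreover $v\to-2\log\cosh\eta$ in $C^1_{loc}$, $v\le C-|\eta|$, and $c\ell\le qY_*\lesssim1$.
\end{lema}

\begin{proof}
Let $F=f(H)$ and $\Phi(v)=f(H+v/f'(H))-F$. As long as $F/2\le f\le2F$, the derivative $f'$ is comparable to $f'(H)$. Hence $\Phi(-v_1)=-F/2$ for some $v_1$ comparable to $\ell$, and on $[-v_1,1]$
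$$\gamma=2e^\Phi,\qquad\Phi'\ge c,\qquad|\Phi^{(j)}|\le C_j\ell^{1-j}.$$
Since $\Phi(0)=0$, $\Phi'(0)=1$ and $\Phi''(0)=\kappa$, Taylor's formula shows that on this interval $\gamma-2e^v-\kappa v^2e^v$ and its first five derivatives are $O(\ell^{-2}(1+|v|)^Ce^{cv})$. For $v\le-v_1$ we have $\gamma^{(j)}\lesssim e^{-F/2}\lesssim\ve$, and $\gamma$ vanishes for $v\le-Hf'(H)$, where $Hf'(H)\lesssim1$. This proves the expansion.

The convergence of $v$ follows, and the upper bound comes from concavity. Finally $|v'|\le C$ and $v(-qY_*)=-Hf'(H)\le-v_1$, which gives the bounds on $qY_*$.
\end{proof}

We now define
$$L=\ell^2\max_x\,(1+Y_*+1/q)\lesssim1,\qquad S=\{0<Y<L\}\subset\Omega,$$
$$V_j=\ve^2m_0\,g_+^{(j)}(W),\qquad\LL=-\partial_Y^2-V_1=q^2\big(-\partial_\eta^2-\gamma'(v)\big).$$
The $V_j$ are $O^*(1)$ and are supported in $0\le Y\le2Y_*$. We consider $\LL$ on $Y>0$, with a Dirichlet condition at $0$.

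\begin{lema}\label{fiber}
{\rm(a)} If $F\in L^2$ is supported in $[0,L]$, then $\LL w=F$, $w(0)=0$ has a unique bounded solution $w=\LL^{-1}F$. It is constant for $Y\ge L$, and $\norm w_{C^1}\lesssim\norm F_{L^2}$.

{\rm(b)} The lowest eigenvalue of $\LL$ is $-k(x)^2$, with $k\sim q$. The rest of the spectrum lies in $[-q^2/2,\infty)$.

{\rm(c)} Each derivative of $W$, $V_j$, $b$, $k$ is $O^*(1)$ in $S$.
\end{lema}

\begin{proof}
The function $Z_0=W_Y$ solves $\LL Z_0=0$, with $Z_0(0)=\sigma$ and $Z_0=-\sigma$ for $Y\ge2Y_*$. Let $Z_1$ be the solution with $Z_1(Y_*)=1$, $Z_1'(Y_*)=0$. Since $\int(1+|\eta|)|\gamma'(v)|\,d\eta\le C$, Gronwall's inequality gives $|Z_1|\le C(1+|\eta|)$ and $|\partial_\eta Z_1|\le C$. The Wronskian of $Z_0$ and $Z_1$ is $c_W=\ve^2m_0g(H)\ge\ell^{-C}$. The solution $Z=Z_1-Z_1(0)Z_0/\sigma$ vanishes at $0$, and is unbounded because $c_W\neq0$. Thus (a) follows from the formula
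$$c_W\,w(Y)=Z_0(Y)\int_0^YZF+Z(Y)\int_Y^\infty Z_0F .$$

For (b), note that $\gamma'(v)\to2\sech^2\eta$ uniformly, that $qY_*\to\infty$, and that $-\partial_\eta^2-2\sech^2\eta$ has spectrum $\{-1\}\cup[0,\infty)$ on $\R$. Now apply the min-max principle.

For (c), differentiate \eqref{W} in $x$ and use variation of constants with $Z_0,Z_1$, inductively in the order of the derivative. This bounds the derivatives of $W$, hence those of $V_j$ and of $b=W(x,L)+\sigma L$. Those of $k$ are bounded by perturbation theory, using the gap in (b).
\end{proof}

Let $\chi(x,\cdot)$ be the positive normalized eigenfunction for $-k^2$, and let $w_2$ be the decaying solution of $(\LL+4k^2)w_2=\frac14V_2\chi^2$, $w_2(x,0)=0$. Beyond the support of the $V_j$ both are pure exponentials in $Y$. So for $Y\ge L/2$ they are $O(e^{-c\ell^2})$, together with their derivatives. We cut them off smoothly between $L/2$ and $L$, renormalize $\chi$, and keep the same names. Then $\chi$ and $w_2$ are supported in $\bar S$, and
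\begin{equation}\label{chi}
\int\chi^2\,dY=1,\qquad\LL\chi=-k^2\chi+O(\ve^5),\qquad(\LL+4k^2)w_2=\tfrac14V_2\chi^2+O(\ve^5).
\end{equation}
Set also $w_0=\LL^{-1}(\frac14V_2\chi^2)$. Differentiating the equations in $x$ and using Lemma \ref{fiber}, we see that each derivative of $\chi,w_0,w_2$ is $O^*(1)$. The quantity on which the construction depends is
\begin{equation}\label{beta0}
\beta_0(x)=\int\Big[V_2\chi^2\big(w_0+\tfrac12w_2\big)+\tfrac18V_3\chi^4\Big]dY .
\end{equation}

\begin{prop}\label{twist}
Uniformly in $x$, $\beta_0=\frac18q^3f''(H)(1+o(1))$. In particular $\beta_0$ has a fixed sign and $|\beta_0|\ge\ell^{-C}$.
\end{prop}

We postpone the proof to Section \ref{Stwist}.

\medskip
We can now define the first approximation. Let $\rho$ solve $\Delta\rho+\nu\rho=h$ in $\Omega$, with $\rho=b$ on $\Gamma$ and $\rho=0$ on the rest of $\partial\Omega$. Then $\norm\rho_{C^{2,\alpha}}\lesssim1$. The function $\widetilde W=W-b+\sigma Y$ is supported in $Y\le2Y_*$, and
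$$U=-s\omega+\rho+\widetilde W$$
vanishes on $\partial\Omega$. The equation for $\phi_1$ gives $\omega_{yy}(x,0)=0$. Therefore, with $p=Y\rho_y(x,0)$ and $d$ the distance to $\partial\Omega$,
\begin{equation}\label{U}
U=W+\ve p+O^*(\ve^2)\ \hbox{ in }S,\qquad U\le-csd\ \hbox{ in }\Omega\setminus S .
\end{equation}
For the second estimate we used $\omega\ge cd$, $|\nabla\rho|\lesssim1$ and $\max b=o(L)$.

To deal with the growth of $g$ we truncate around $U$. Let $\epsilon_0=\min\{1,\min_x1/f'(H)\}$. Choose a smooth $\mathcal T$ with $\mathcal T(t)=t$ for $|t|\le\epsilon_0/4$, $|\mathcal T|\le\epsilon_0/2$ and $|\mathcal T'|+|\mathcal T''|\lesssim1$. We look for $u=U+\psi$, $\psi\in H^1_0(\Omega)$, such that
\begin{equation}\label{Pt}
\Delta u+\nu u+(g_++r)\big(U+\mathcal T(\psi)\big)=s\phi_1+h .
\end{equation}
A solution with $|\psi|\le\epsilon_0/4$ solves \eqref{P}. Let $\EE(\psi)\in H^{-1}(\Omega)$ be $\ve$ times the difference of the two sides of \eqref{Pt}. The truncated nonlinearity is bounded and Lipschitz, so $\EE=-J'$ for a $C^1$ functional $J$ on $H_0^1(\Omega)$.

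We use the norm $\norm\phi^2=\ve\int_\Omega|\nabla\phi|^2$ and its dual norm $\norm\cdot_*$. In the collar, $\ve\int|\nabla\phi|^2=\iint(\phi_Y^2+\ve^2\phi_x^2)\,dx\,dY$. The spaces $L^j(S)$ are taken with respect to $dx\,dY$, and a function $F$ on $S$ is identified with the functional $\phi\mapsto\iint_SF\phi\,dx\,dY$. The inequalities of Poincar\'e and Sobolev, in the variables $(x/\ve,Y)$, give
\begin{equation}\label{sob}
\norm\phi_{L^2(S)}\lesssim\norm\phi,\qquad\norm\phi_{L^4(S)}\lesssim\ve^{-1/4}\norm\phi .
\end{equation}

Since $(\Delta+\nu)(-s\omega+\rho)=s\phi_1+h$, and $g_+(U+\mathcal T(\psi))=0$ outside $S$, we have
\begin{equation}\label{E}
\EE(\psi)=-Q(\psi,\cdot)+\ve^2(\widetilde W_{xx}+\nu m\widetilde W)+N(\psi)+\mathcal R_0(\psi),
\end{equation}
where
\begin{align*}
Q(\psi,\phi)&=\ve\int_\Omega(\nabla\psi\cdot\nabla\phi-\nu\psi\phi)-\iint_SV_1\psi\phi\,dx\,dY,\\
N(\psi)&=\ve^2m\,g_+(U+\mathcal T(\psi))-V_0-V_1\psi\quad\hbox{in }S,\\
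\langle\mathcal R_0(\psi),\phi\rangle&=\ve\int_\Omega r(U+\mathcal T(\psi))\,\phi .
\end{align*}
In $S$ we have $\ve^2g_+^{(j)}(W+t)\lesssim1$ for $|t|\le\epsilon_0$. Hence, pointwise and for all values of $\psi$,
\begin{equation}\label{N}
\partial_\psi N\lesssim\ve+|\psi|,\qquad\partial_\psi^2N\lesssim1 .
\end{equation}
By \eqref{r} and \eqref{U}, at the argument $U+\mathcal T(\psi)$ we have $r\lesssim\ve/d$ and $r'\lesssim\ve^2/d^2$. Hardy's inequality then yields
\begin{equation}\label{R0}
\langle\mathcal R_0(\psi),\phi\rangle\lesssim\ve^{3/2}|\supp\phi|^{1/2}\norm\phi,\qquad
\norm{\mathcal R_0(\psi)-\mathcal R_0(\psi')}_*\lesssim\ve^2\norm{\psi-\psi'} .
\end{equation}
Here $|\cdot|$ is the area in $\Omega$, so that $|S|\lesssim\ve$.

\medskip
Next we introduce the oscillations. A bar over a real function on $\T$ denotes its mean. Put
$$\tau(x)=\frac1{\bar k}\int_0^xk,\qquad n_*=\bar k/\ve,\qquad n=\lfloor n_*\rfloor,\qquad M=\ve^{-3/4},\qquad\Lambda=s^{2\theta}.$$
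We use $\tau\in\T$ as an alternative to $x$, and dots for derivatives in $\tau$. If $A(x)=k^{-1/2}B(\tau)$, a direct computation gives
\begin{equation}\label{Liou}
\ve^2A''+k^2A=k^{3/2}\big(n_*^{-2}\ddot B+B\big)+\ve^2(k^{-1/2})''B .
\end{equation}
On $L^2(\T;\mathbb C)$ we use the real scalar product $(z,w)=\re\int z\bar w\,d\tau$ and its norm $\norm\cdot_2$. Let $P$ be the projection onto the frequencies $|j|\le M$. Our parameter will range over
$$\mathcal O_s=\{z\in H^1(\T;\mathbb C):\ Pz=z,\ \norm z_{H^1}\le\Lambda\}.$$
For $z\in\mathcal O_s$ we have $\norm z_\infty\le C\Lambda$, $\norm{\dot z}_\infty\le CM^{1/2}\Lambda$ and $\norm{\ddot z}_2\le M\Lambda$.

We say that a quantity depending on $z$ is $\OL(\ve^a)$, in a given norm, if both its size and its Lipschitz constant with respect to $\norm z_{H^1}$ are at most $\Lambda^C\ve^a$. Since any power of $\ell$ is eventually smaller than $\Lambda$, \emph{all exponents $C$ of $\Lambda$ are absolute constants}. Only finitely many of them occur, and we fix $\theta$ so small that $\Lambda^C\le\ve^{-1/100}$ for all of them.

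For $\phi\in H_0^1(\Omega)$ set
$$A_\phi(x)=\int\phi\chi\,dY,\qquad B_\phi(\tau)=k^{1/2}A_\phi,\qquad\phi^\perp=\phi-A_\phi\chi .$$
For $z=Pz$ let
$$e(z)=k^{-1/2}\re(ze^{in\tau})\,\chi,\qquad\hbox{so that }\ \norm{e(z)}\lesssim\norm z_2 .$$
Then $H^1_0(\Omega)=\mathcal X\oplus\mathcal Y$, where $\mathcal X$ is the range of $e$, and $\mathcal Y$ consists of those $\phi$ for which $B_\phi$ has no frequencies $j$ with $||j|-n|\le M$. Let $\Pi$ be the projection onto $\mathcal X$ along $\mathcal Y$.

Let $\zeta(y)$ be a fixed cut-off function, equal to $1$ on $[0,y_0]$ and to $0$ near $2y_0$. With $\tilde z=k^{-1/2}z$ and $w_*=\LL^{-1}(m_1YV_0+V_1p)$, define
$$\psi_1=e(z),\qquad\psi_2=\zeta(y)\big(w_*+|\tilde z|^2w_0\big)+\re(\tilde z^2e^{2in\tau})\,w_2 .$$
Note that $w_*$ and $\partial_xw_*$ are $O^*(1)$, because $\rho\in C^{2,\alpha}$. The ansatz is $U+\Psi(z)$, where
\begin{equation}\label{Psi}
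\Psi(z)=\ve^{1/2}\psi_1+\ve(1-\Pi)\psi_2 .
\end{equation}

\begin{prop}\label{error}
For $z\in\mathcal O_s$ we have $\Psi=\OL(\ve^{1/2})$ in $\norm\cdot$ and in $L^\infty$, and $\EE(\Psi)=\OL(\ve^{3/2})$ in $\norm\cdot_*$. Moreover, for all $w=Pw$,
\begin{equation}\label{proj}
\langle\EE(\Psi),e(w)\rangle=\ve^{3/2}\big(\FF(z)+\OL(\ve^{1/4}),\,w\big),\qquad\FF(z)=i\dot z+\delta z+\beta|z|^2z,
\end{equation}
with the error measured in $L^2$. Here $\delta$ and $\beta=\bar k\beta_0/(2k^3)$ are real, independent of $z$, and $O^*(1)$ in $C^1(\T)$.
\end{prop}

\begin{proof}
Apart from $\mathcal R_0$ and one Taylor remainder, every term below is a polynomial in $z,\bar z$ of bounded degree. For such terms the Lipschitz bound is obtained in the same way as the bound on the size.

\smallskip
\emph{Step 1: the size of $\Psi$.} Clearly $\psi_1,\psi_2=\OL(1)$ in $\norm\cdot$ and in $L^\infty$. We have $B_{\psi_2}=a_0+\re(a_2e^{2in\tau})$ with $a_0,a_2=\OL(1)$ in $H^1(\T)$. The frequencies kept by $\Pi$ are at distance at least $n/2$ from $0$ and $\pm2n$. Hence $\Pi\psi_2=\OL(\ve)$ in $\norm\cdot$, and $\Pi\psi_2=\OL(\ve M^{1/2})$ in $L^\infty$. This proves the bounds on $\Psi$. In particular $\mathcal T(\Psi)=\Psi$.

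\smallskip
\emph{Step 2: the expansion of $\EE(\Psi)$.} Call a functional \emph{negligible} if it is $\OL(\ve^{3/2})$ in $\norm\cdot_*$, and $\OL(\ve^2)$ when restricted to test functions supported in $\bar S$. By \eqref{sob}, a function which is $\OL(\ve^2)$ in $L^2(S)$ is negligible. So are the second term in \eqref{E}, the term $\ve Q(\Pi\psi_2,\cdot)$ and, by \eqref{R0}, the term $\mathcal R_0(\Psi)$.

By \eqref{U} and Taylor's formula, in $L^\infty(S)$,
\begin{equation}\label{tay}
N(\Psi)=\ve\big(m_1YV_0+V_1p+\tfrac12V_2\psi_1^2\big)+\ve^{3/2}T+\OL(\ve^2),
\end{equation}
$$T=(m_1YV_1+V_2p+V_2\psi_2)\psi_1+\tfrac16V_3\psi_1^3 .$$
The Lipschitz bound holds because the remainder has derivative at most $\Lambda^C\ve^{3/2}$ with respect to $\Psi$.

In the collar, $-Q(\psi,\cdot)$ is represented by $-\LL\psi+\ve^2(\psi_{xx}+\nu m\psi)$. Write $\psi_1=A\chi$ with $A=\re(\tilde ze^{in\tau})$. By \eqref{chi},
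$$-Q(\psi_1,\cdot)=(\ve^2A''+k^2A)\chi+2\ve^2A'\chi_x+\OL(\ve^2)\quad\hbox{in }L^2(S).$$
Since $\ve n\tau'=k+O^*(\ve)$, the oscillating part of $\psi_2$ contributes to $-Q(\psi_2,\cdot)$ the function
$$-\tfrac14V_2\chi^2\re(\tilde z^2e^{2in\tau})+\OL(\ve)\quad\hbox{in }L^2(S).$$
The other part, $\psi_{20}=\zeta(w_*+|\tilde z|^2w_0)$, contributes $-m_1YV_0-V_1p-\frac14V_2\chi^2|\tilde z|^2$, plus a functional
$$\phi\mapsto\ve\iint\big(-\partial_x\psi_{20}\,\phi_x+\OL(1)\,\phi\big)\,dx\,dy .$$
Here we used that $w_*$ and $w_0$ do not depend on $Y$ where $\zeta'\ne0$. As $\partial_x\psi_{20}=\OL(1)$ in $L^\infty_yL^2_x$, the Cauchy-Schwarz inequality shows that $\ve$ times this functional is negligible.

Now $2\psi_1^2=\chi^2(|\tilde z|^2+\re(\tilde z^2e^{2in\tau}))$, so all terms of order $\ve$ cancel. We are left with
\begin{equation}\label{E2}
\EE(\Psi)=\ve^{1/2}\big[(\ve^2A''+k^2A)\chi+2\ve^2A'\chi_x\big]+\ve^{3/2}T+\hbox{negligible terms}.
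\end{equation}
By \eqref{Liou} with $B=\re(ze^{in\tau})$, and since $\norm{\ddot z}_2/n_*\lesssim\ve^{1/4}\Lambda$,
\begin{equation}\label{Aeq}
\ve^2A''+k^2A=\frac{2\ve k^{3/2}}{\bar k}\re\Big(\big[i\dot z+(n_*-n)z\big]e^{in\tau}\Big)+\OL(\ve^{5/4})\quad\hbox{in }L^2 .
\end{equation}
Also $\ve^2A'=\OL(\ve)$ in $L^2$. Hence $\EE(\Psi)=\OL(\ve^{3/2})$.

\smallskip
\emph{Step 3: the projection.} We test \eqref{E2} with $e(w)$, using $dx=\bar k\,d\tau/k$. The term with $\chi_x$ gives zero, since $\int\chi\chi_x\,dY=0$. By \eqref{Aeq} the first term gives $\ve^{3/2}(i\dot z+(n_*-n)z+\OL(\ve^{1/4}),w)$. Expanding the products in $T$, we find
$$\int T\chi\,dY=\re\Big[(\delta_0+\beta_0|\tilde z|^2)\tilde ze^{in\tau}+\beta_3\tilde z^3e^{3in\tau}\Big].$$
Here $\beta_0$ is given by \eqref{beta0}, $\delta_0=\int(m_1YV_1+V_2p+V_2w_*)\chi^2dY$, and $\delta_0,\beta_3$ are $O^*(1)$ in $C^1$. Therefore
$$\langle T,e(w)\rangle=\Big(\frac{\bar k}{2k^2}\Big(\delta_0+\frac{\beta_0}k|z|^2\Big)z,\ w\Big)+\hbox{oscillatory terms}.$$
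The last terms are real parts of integrals of $ae^{ijn\tau}w$ or $ae^{ijn\tau}\bar w$, with $j\in\{2,4\}$ and $a=\OL(1)$ in $H^1(\T)$. As $w$ has frequencies at most $M\le n$, they are $\OL(\ve)\norm w_2$. This proves \eqref{proj}, with $\delta=n_*-n+\bar k\delta_0/(2k^2)$.
\end{proof}

\section{The linearized problem}

The small eigenvalues of $Q$ are all accounted for by $\mathcal X$, in the following sense.

\begin{prop}\label{lin}
For each $F\in\mathcal Y^*$ there is a unique $\varphi\in\mathcal Y$ with $Q(\varphi,\cdot)=F$ on $\mathcal Y$, and
\begin{equation}\label{inv}
\norm\varphi\lesssim\ve^{-1/4}\norm F_* .
\end{equation}
Moreover,
\begin{equation}\label{cross}
Q(\varphi,e(w))\lesssim\ve\norm\varphi\norm w_2\qquad\hbox{for all }\varphi\in\mathcal Y,\ w=Pw .
\end{equation}
\end{prop}

We first prove two coercivity lemmas.

\begin{lema}\label{co1}
Fix $x$. If $\psi\in H^1(0,L)$, $\psi(0)=0$ and $\int\psi\chi=0$, then
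$$\mathfrak q(\psi):=\int_0^L(\psi'^2-V_1\psi^2)\ge\ell^{-C}\int_0^L\psi'^2 .$$
\end{lema}

\begin{proof}
On $\{\psi(0)=0\}$, with the norm $\norm{\psi'}_2$, the form $\mathfrak q$ is represented by $I-\mathcal K$ with $\mathcal K$ compact. The inverse of this operator is $\psi\mapsto\psi+\LL^{-1}(V_1\psi)$. By Lemma \ref{fiber}(a), all eigenvalues of $I-\mathcal K$ therefore have modulus at least $\ell^{-C}$.

The function $Z_0=W_Y$ has only one zero, a simple one at $Y_*$, and $Z_0'(L)=0$. If $\psi$ is smooth and $\psi(0)=\psi(Y_*)=0$, integration by parts gives $\mathfrak q(\psi)=\int Z_0^2|(\psi/Z_0)'|^2\ge0$. So there is at most one negative eigenvalue. Since $\mathfrak q(\chi)\le-k^2/2$ there is exactly one, and $\chi$ is not orthogonal to its eigenvector.

Given $\psi$ as in the statement, choose $t$ so that $\psi+t\chi$ is orthogonal to this eigenvector. By \eqref{chi},
$$\ell^{-C}\norm{\psi'+t\chi'}_2^2\le\mathfrak q(\psi+t\chi)\le\mathfrak q(\psi)-\tfrac12k^2t^2+\ve^4|t|\norm{\psi'}_2 .$$
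As $\norm{\chi'}_2\lesssim1$ and $k\ge\ell^{-C}$, it follows that $\norm{\psi'}_2^2+t^2\lesssim\mathfrak q(\psi)$.
\end{proof}

\begin{lema}\label{co2}
If $A_\phi=0$, then $Q(\phi,\phi)\ge\ell^{-C}\norm\phi^2$.
\end{lema}

\begin{proof}
In this proof integrals are taken in the original variables. Put $a^2=\int_S|\nabla\phi|^2$ and $a_1^2=\int_{\Omega\setminus S}|\nabla\phi|^2$. By Lemma \ref{co1},
$$\ve^{-1}Q(\phi,\phi)\ge\ell^{-C}a^2+a_1^2-\nu\int_\Omega\phi^2 .$$
Let $\phi_*=(-\Delta)^{-1}\phi$. Then $\norm{\nabla\phi_*}_{L^2}\le\lambda_1^{-1/2}\norm\phi_{L^2}$ and $\norm{\nabla\phi_*}_{L^4}\le C\norm\phi_{L^2}$. Splitting the integral $\int\phi^2=\int\nabla\phi_*\cdot\nabla\phi$ between $S$ and its complement, we get
$$\norm\phi_{L^2(\Omega)}\le\lambda_1^{-1/2}a_1+C|S|^{1/4}a .$$
The result follows, since $\nu<\lambda_1$ and $|S|\lesssim\ve$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
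Up to powers of $\ell$, $\norm\phi^2$ is equivalent to
$$\int(n_*^{-2}\dot B_\phi^2+B_\phi^2)\,d\tau+\norm{\phi^\perp}^2 .$$
We use \eqref{chi}, and note that each term in which $\partial_x$ falls on $\chi$ gains a factor $\ve$. This gives
$$Q(A_\varphi\chi,\phi)=\int(\ve^2A_\varphi'A_\phi'-k^2A_\varphi A_\phi)\,dx+O^*(\ve)\norm\varphi\norm\phi .$$
By \eqref{Liou} and the symmetry of $Q$, we conclude that $Q=Q_0+O^*(\ve)$ as bounded bilinear forms, where
$$Q_0(\varphi,\phi)=\bar k\int(n_*^{-2}\dot B_\varphi\dot B_\phi-B_\varphi B_\phi)\,d\tau+Q(\varphi^\perp,\phi^\perp).$$
The spaces $\mathcal X$ and $\mathcal Y$ are $Q_0$-orthogonal, which proves \eqref{cross}. The first part of $Q_0$ is diagonal in the Fourier modes, and for $||j|-n|>M$
$$|j^2/n_*^2-1|\ge c\,\frac M{n_*}\,(1+j^2/n_*^2).$$
The second part is coercive by Lemma \ref{co2}. So $Q_0$ is invertible on $\mathcal Y$, with inverse of norm $O^*(\ve^{-1/4})$. By a Neumann series the same is true of $Q$.
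\end{proof}

\section{The intermediate nonlinear problem}

For given $z\in\mathcal O_s$ we now solve
\begin{equation}\label{int}
\varphi\in\mathcal Y,\qquad\EE(\Psi(z)+\varphi)=0\ \hbox{ on }\mathcal Y .
\end{equation}
By \eqref{E} we have
\begin{equation}\label{split}
\EE(\Psi+\varphi)=\EE(\Psi)-Q(\varphi,\cdot)+D(z,\varphi),
\end{equation}
where $D(z,\varphi)=(N+\mathcal R_0)(\Psi+\varphi)-(N+\mathcal R_0)(\Psi)$.

\begin{prop}\label{nonlin}
Problem \eqref{int} has a unique solution $\varphi(z)$ with $\norm\varphi\le\ve$. It satisfies
$$\varphi(z)=\OL(\ve^{5/4})\ \hbox{ in }\norm\cdot,\qquad D(z,\varphi(z))=\OL(\ve^{7/4})\ \hbox{ in }\norm\cdot_* .$$
\end{prop}

\begin{proof}
Let $\norm\varphi,\norm{\varphi'}\le\ve$, and write $\Psi'=\Psi(z')$. By \eqref{N}, pointwise in $S$,
\begin{gather*}
N(\Psi'+\varphi)-N(\Psi'+\varphi')\lesssim(\ve+|\Psi'|+|\varphi|+|\varphi'|)\,|\varphi-\varphi'|,\\
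N(\Psi+\varphi)-N(\Psi)-N(\Psi'+\varphi)+N(\Psi')\lesssim|\varphi|\,|\Psi-\Psi'| .
\end{gather*}
By \eqref{sob}, $\iint_S|\phi^{(1)}\phi^{(2)}\phi^{(3)}|\lesssim\ve^{-1/2}\prod\norm{\phi^{(i)}}$. Together with \eqref{R0} and the bounds on $\Psi$, this gives
\begin{equation}\label{D}
\norm{D(z,\varphi)-D(z',\varphi')}_*\le\Lambda^C\Big[\ve^{1/2}\norm{\varphi-\varphi'}+\big(\ve^{1/2}\norm\varphi+\ve^{5/2}\big)\norm{z-z'}_{H^1}\Big].
\end{equation}
Also $D(z,0)=0$. By Proposition \ref{lin}, Problem \eqref{int} is the fixed point equation
$$\varphi=(Q|_{\mathcal Y})^{-1}\big[\EE(\Psi)+D(z,\varphi)\big].$$
On the ball $\norm\varphi\le\ve$ the right-hand side has Lipschitz constant at most $\Lambda^C\ve^{1/4}$. At $\varphi=0$ it is $\OL(\ve^{5/4})$, by Proposition \ref{error}. So there is a unique fixed point, of norm at most $\Lambda^C\ve^{5/4}$. Subtracting the equations for $z$ and $z'$ and using \eqref{D}, we obtain the Lipschitz bound for $\varphi$, and then the estimate for $D$.
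\end{proof}

We write $\psi(z)=\Psi(z)+\varphi(z)$. The next lemma removes the truncation.

\begin{lema}\label{Linf}
If $\EE(\psi(z))=0$, then $\norm{\psi(z)}_\infty\le\ve^{1/3}$, and $u=U+\psi(z)$ is a classical solution of \eqref{P}.
\end{lema}

\begin{proof}
The nonlinear term in \eqref{Pt} is $O^*(s^2)$ pointwise, so $\norm u_{C^1}\lesssim s^2$ by elliptic estimates. The gradients of $U$ and $\Psi$ are smaller than this, hence $\norm{\nabla\varphi}_\infty\le s^3$. On the other hand
$$\norm\varphi_{L^{38}(\Omega)}\le C\norm{\nabla\varphi}_{L^2(\Omega)}\le\Lambda^C\ve^{3/4}.$$
The Gagliardo-Nirenberg inequality gives
$$\norm\varphi_\infty\le C\norm\varphi_{L^{38}}^{19/20}\norm{\nabla\varphi}_\infty^{1/20}\le\Lambda^C\ve^{9/16}.$$
Thus $\norm{\psi(z)}_\infty\le\ve^{1/3}<\epsilon_0/4$. So $u$ solves \eqref{P}, and $u\in C^{2,\alpha}(\bar\Omega)$ by Schauder theory.
\end{proof}

\section{Variational reduction}

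It remains to make $\EE(\psi(z))$ vanish on $\mathcal X$. Combining \eqref{split}, \eqref{proj}, \eqref{cross} and Proposition \ref{nonlin}, we get
\begin{equation}\label{red}
\langle\EE(\psi(z)),e(w)\rangle=\ve^{3/2}\big(P\FF(z)+\mathcal R(z),\,w\big)\qquad\hbox{for all }w=Pw,
\end{equation}
where $\mathcal R=P\mathcal R=\OL(\ve^{1/4})$ in $L^2$. It is convenient to drop the restriction on the frequencies of $z$. On the whole ball $\widehat{\mathcal O}_s=\{\norm z_{H^1}\le\Lambda\}$ we define
$$\GG(z)=P\FF(Pz)+\mathcal R(Pz)+i(1-P)\dot z .$$

\begin{lema}\label{var}
{\rm(a)} If $\GG(z)=0$, then $z\in\mathcal O_s$ and $U+\psi(z)$ solves \eqref{P}. Different zeros of $\GG$ give different solutions.

{\rm(b)} $\GG-\FF=\OL(\ve^{1/4})$ in $L^2$, on $\widehat{\mathcal O}_s$.

{\rm(c)} For every closed Lipschitz curve $\vartheta\mapsto z(\vartheta)$ in $\widehat{\mathcal O}_s$, we have $\oint(\GG(z),\partial_\vartheta z)\,d\vartheta=0$.
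\end{lema}

\begin{proof}
If $\GG(z)=0$, then $(1-P)\dot z=0$, so $z=Pz$. Now \eqref{red}, \eqref{int} and Lemma \ref{Linf} apply. Since $\Pi\psi(z)=\ve^{1/2}e(z)$, the solution determines $z$. This is (a).

With $\mathcal C(z)=\delta z+\beta|z|^2z$ we have
$$\GG(z)-\FF(z)=\mathcal R(Pz)-(1-P)\mathcal C(Pz)+\mathcal C(Pz)-\mathcal C(z).$$
Part (b) follows, because $H^1(\T)$ is an algebra and $\norm{(1-P)w}_2\le M^{-1}\norm w_{H^1}$.

For (c), note that $\partial_\vartheta\psi(Pz)-\ve^{1/2}e(P\partial_\vartheta z)\in\mathcal Y$ for almost every $\vartheta$. By \eqref{int} and \eqref{red}, the integrand is therefore the derivative of the periodic Lipschitz function
$$-\ve^{-2}J(\psi(Pz))+\tfrac12\big(i(1-P)\dot z,(1-P)z\big).\qedhere$$
\end{proof}

\section{The cubic coefficient}\label{Stwist}

In this section we prove Proposition \ref{twist}. We first study the same quantity on the whole line.

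Let $\gamma\in\mathcal B$ be close to $2e^v$, let $v$ solve \eqref{v}, and let $\widehat\LL=-\partial_\eta^2-\gamma'(v)$ on $\R$. Denote by $-\hat k^2$ its lowest eigenvalue and by $\hat\chi>0$ the normalized eigenfunction. Let $\hat w_0,\hat w_2$ be the bounded even solutions of
$$\widehat\LL\hat w_0=(\widehat\LL+4\hat k^2)\hat w_2=\tfrac14\gamma''(v)\hat\chi^2,$$
and set
$$\hat\beta[\gamma]=\int_\R\Big[\gamma''(v)\hat\chi^2\big(\hat w_0+\tfrac12\hat w_2\big)+\tfrac18\gamma'''(v)\hat\chi^4\Big]d\eta .$$
For $\gamma=2e^v$ we have $\hat k=1$ and $\hat\chi=2^{-1/2}\sech\eta$. In that case the even solution of $\widehat\LL w=0$ is $1-\eta\tanh\eta$. It grows linearly, and this persists for nearby $\gamma$, so $\hat w_0$ exists and is unique.

All these objects are $C^1$ functions of $\gamma\in\mathcal B$. Indeed, apply the implicit function theorem to the Volterra equation $v(\eta)=-\int_0^\eta(\eta-\eta')\gamma(v(\eta'))\,d\eta'$, in the norm $\sup|v|/(1+|\eta|)$. It shows that $v$ is $C^1$ in $\gamma$. Hence so are $\gamma^{(j)}(v)$ for $j\le3$, in the norm $\sup(1+|\eta|)^{10}|\cdot|$. The claim now follows from the simplicity of the eigenvalue and from variation of constants.

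\begin{lema}\label{stuart}
As $\kappa\to0$, $\hat\beta[2e^v+\kappa v^2e^v]=\kappa/8+o(\kappa)$.
\end{lema}

\begin{proof}
Let $\gamma=2e^v+\kappa v^2e^v$. For $(X,\eta)\in\T\times\R$ and small $a$, set $K=\hat k^2+\hat\beta a^2$ and
$$u_a=v+a\hat\chi\cos X+a^2(\hat w_0+\hat w_2\cos2X)+a^3(\hat w_1\cos X+\hat w_3\cos3X).$$
Here $\hat w_1\perp\hat\chi$ and $\hat w_3$ are the decaying solutions of
\begin{align*}
(\widehat\LL+\hat k^2)\hat w_1&=-\hat\beta\hat\chi+\gamma''(v)\hat\chi\big(\hat w_0+\tfrac12\hat w_2\big)+\tfrac18\gamma'''(v)\hat\chi^3,\\
(\widehat\LL+9\hat k^2)\hat w_3&=\tfrac12\gamma''(v)\hat\chi\hat w_2+\tfrac1{24}\gamma'''(v)\hat\chi^3 .
\end{align*}
The definition of $\hat\beta$ is exactly the solvability condition for the first equation. Expanding in $a$, we find
\begin{equation}\label{ua}
K\partial_X^2u_a+\partial_\eta^2u_a+\gamma(u_a)=O(a^4)\quad\hbox{in }L^1(\T\times\R),
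\end{equation}
and the $\kappa$-derivative of the left-hand side satisfies the same bound.

For $\kappa=0$ we have the exact solutions of $\Delta u+2e^u=0$ found by Stuart \cite{St},
$$u^\mu=\log\frac{1-\mu^2}{(\cosh\eta+\mu\cos X)^2},\qquad|\mu|<1 .$$
Parametrize them by their coefficient of $\hat\chi\cos X$, which is $a=-2\sqrt2\,\mu+O(\mu^3)$. Their Taylor coefficients in $a$ then solve the equations above with $K=1$. By uniqueness, at $\kappa=0$ we have $\hat\beta=0$ and $u_a=u^\mu+O(a^4)$.

Now differentiate \eqref{ua} at $\kappa=0$, and denote the derivatives by $K_\kappa$, $u_\kappa$, $v_\kappa$. Writing $u=u^\mu$, we get
$$K_\kappa u_{XX}+\Delta u_\kappa+2e^uu_\kappa+u^2e^u=O(\mu^4)\quad\hbox{in }L^1 .$$
Multiply by $\partial_\mu u$, which is bounded and solves the linearized equation. Then apply $\langle\cdot\rangle=\frac1{2\pi}\iint\cdot\,dX\,d\eta$. As $\eta\to\pm\infty$ we have $\partial_\eta u_\kappa\to\pm v_\kappa'(+\infty)$ and $\partial_\mu u\to\partial_\mu\log(1-\mu^2)$, while $u_\kappa\,\partial_\eta\partial_\mu u\to0$. Green's formula gives
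\begin{equation}\label{mel}
K_\kappa\,\partial_\mu E=\partial_\mu I+2v_\kappa'(+\infty)\,\partial_\mu\log(1-\mu^2)+O(\mu^4),
\end{equation}
where $E=\frac12\langle u_X^2\rangle$ and $I=\langle(u^2-2u+2)e^u\rangle$.

To expand $E$ and $I$, let $I_\lambda=\int_\R\sech^{2\lambda}\eta\,d\eta$. Then $I_1=2$ and $I_{\lambda+1}=\frac{2\lambda}{2\lambda+1}I_\lambda$. The binomial series gives
$$E=2\mu^2+\mu^4+O(\mu^6)=-2\log(1-\mu^2)+O(\mu^6),$$
and, for $\lambda$ near $1$,
\begin{align*}
\langle e^{\lambda u}\rangle&=I_\lambda(1-\mu^2)^\lambda\Big(1+\lambda^2\mu^2+\tfrac14\lambda^2(\lambda+1)^2\mu^4+O(\mu^6)\Big)\\
&=I_\lambda\Big(1+\tfrac12\lambda(\lambda-1)E+\tfrac1{16}\lambda^2(\lambda-1)^2E^2+O(\mu^6)\Big).
\end{align*}
These expansions are analytic in $(\lambda,\mu)$. Applying $\partial_\lambda^2-2\partial_\lambda+2$ at $\lambda=1$, we obtain $I=c_1+c_2E+\frac14E^2+O(\mu^6)$ for some real constants $c_1,c_2$. By \eqref{mel},
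$$K_\kappa=\hbox{const}+\tfrac12E+O(\mu^3)=\hbox{const}+\tfrac18a^2+O(a^3).$$
Comparing with $K=\hat k^2+\hat\beta a^2$, we conclude that $\partial_\kappa\hat\beta=1/8$ at $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twist}]
Let $\gamma$ be given by \eqref{v}. By Lemmas \ref{gamma} and \ref{stuart} and the $C^1$ dependence on $\gamma$, we have $\hat\beta[\gamma]=\kappa/8+o(1/\ell)$. We must pass to the half-line $\eta>-qY_*$.

The functions $\hat\chi$ and $\hat w_2$ are $O(e^{-|\eta|/2})$, so at $\eta=-qY_*\le-c\ell$ they are $O(\ve^c)$. Correct these boundary values by subtracting multiples of $e^{-(\eta+qY_*)}$, and use the spectral gap of Lemma \ref{fiber}(b). This gives, uniformly in $S$,
$$k=q\hat k+O^*(\ve^c),\qquad\chi=q^{1/2}\hat\chi+O^*(\ve^c),\qquad w_2=qf'(H)\hat w_2+O^*(\ve^c).$$
Here we used $V_j=q^2f'(H)^{j-1}\gamma^{(j)}(v)$.

Next choose a bounded constant $c_3$ such that $\hat w_0+c_3v'$ vanishes at $\eta=-qY_*$. Since $\widehat\LL v'=0$, Lemma \ref{fiber}(a) gives
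$$w_0=qf'(H)(\hat w_0+c_3v')+O^*(\ve^c).$$
The term $c_3v'$ does not contribute to \eqref{beta0}, because $v'$ is odd while $\gamma''(v)\hat\chi^2$ is even and supported in $|\eta|\le qY_*$. Therefore
$$\beta_0=q^3f'(H)^2\hat\beta[\gamma]+O^*(\ve^c)=\tfrac18q^3f'(H)^2\kappa\,(1+o(1)),$$
where in the last step we used $|\kappa|\ge c/\ell$.
\end{proof}

\section{The proof of Theorem \ref{T1}}

By Proposition \ref{twist}, $\beta$ has a fixed sign and $\ell^{-C}\le|\beta|\le\ell^C$. Let $\bar\delta,\bar\beta$ be the means with respect to $\tau$, and let
$$\mathcal J_s=\big\{j\in\mathbb Z:\ 1\le\sgn(\bar\beta)(j-\bar\delta)\le s^\theta+2\big\}.$$
This set has at least $s^\theta$ elements. For $j\in\mathcal J_s$ put
$$R_j=\Big(\frac{j-\bar\delta}{\bar\beta}\Big)^{1/2},\qquad z_j(\tau)=R_j\exp\Big(i\int_0^\tau(\delta+\beta R_j^2)\Big).$$
Then $z_j$ is $2\pi$-periodic, has winding number $j$, and solves $\FF(z_j)=0$. Moreover $R_j\ge\ell^{-C}$ and $\norm{z_j}_{H^1}\lesssim s^{3\theta/2}$, so that $\norm{z_j}_{H^1}=o(\Lambda)$.

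We shall deduce Theorem \ref{T1} from the following statement.

\begin{teo}\label{T2}
For every sufficiently large $s$ and every $j\in\mathcal J_s$, Problem \eqref{P} has a classical solution $u_{s,j}=U+\psi_{s,j}$ such that

{\rm(i)} $\norm{\psi_{s,j}}_\infty\le s^{-1/3}$;

{\rm(ii)} $\Pi\psi_{s,j}=s^{-1/2}k^{-1/2}\re(ze^{in\tau})\chi$, where $z=e^{i\vartheta}z_j(1+\xi)$ for some $\vartheta\in\R$ and some $\xi$ with $\norm\xi_{H^1(\T)}\le s^{-1/8}$.
\end{teo}

\begin{proof}
We perturb the circle $\{e^{i\vartheta}z_j\}$, in the spirit of \cite{ACE}. Given $\vartheta$, we look for $\xi=\xi_1+i\xi_2$ with $\int\xi_2=0$, and for $\lambda\in\R$, such that
\begin{equation}\label{mult}
\GG(z)=\lambda\,ie^{i\vartheta}z_j,\qquad z=e^{i\vartheta}z_j(1+\xi).
\end{equation}
Since $\FF(z)=e^{i\vartheta}z_j\big[i\dot\xi+\beta R_j^2(|1+\xi|^2-1)(1+\xi)\big]$, this equation reads
\begin{equation}\label{xi}
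i\dot\xi+2\beta R_j^2\xi_1-i\lambda=-\beta R_j^2\big(2\xi_1\xi+|\xi|^2(1+\xi)\big)-\frac{(\GG-\FF)(z)}{e^{i\vartheta}z_j}.
\end{equation}
With a given right-hand side $F_1+iF_2\in L^2$, the linear problem is
$$\dot\xi_1=\lambda+F_2,\qquad\dot\xi_2=2\beta R_j^2\xi_1-F_1,\qquad\int\xi_2=0 .$$
Periodicity of $\xi_1$ determines $\lambda$. Periodicity of $\xi_2$ determines the mean of $\xi_1$, because $|\bar\beta|R_j^2\ge1$. So there is a unique solution, and $\norm\xi_{H^1}+|\lambda|\le\Lambda^C\norm{F_1+iF_2}_2$.

By Lemma \ref{var}(b), equation \eqref{xi} is thus a fixed point problem on the ball $\norm\xi_{H^1}\le\ve^{1/8}$, for a map with the following properties. Its values have norm at most $\Lambda^C\ve^{1/4}$. Its Lipschitz constant is at most $\Lambda^C\ve^{1/8}$ in $\xi$, and at most $\Lambda^C\ve^{1/4}$ in $\vartheta$. We obtain a solution $\xi(\vartheta),\lambda(\vartheta)$ which is $2\pi$-periodic and Lipschitz in $\vartheta$, with $\norm{\partial_\vartheta\xi}_{H^1}\le\Lambda^C\ve^{1/4}$.

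By Lemma \ref{var}(c) and \eqref{mult},
$$\int_0^{2\pi}\lambda(\vartheta)\,\big(ie^{i\vartheta}z_j,\partial_\vartheta z\big)\,d\vartheta=0,\qquad\hbox{while}\quad\big(ie^{i\vartheta}z_j,\partial_\vartheta z\big)=R_j^2(2\pi+o(1))>0 .$$
Hence the continuous function $\lambda$ vanishes at some $\vartheta$, and there $\GG(z)=0$. Lemmas \ref{var}(a) and \ref{Linf} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $z$ in Theorem \ref{T2} has winding number $j$, and it is determined by $u_{s,j}$. So these solutions are all different, and there are at least $s^\theta$ of them.

Each of them satisfies $u+s\omega=O^*(1)$, which gives the first limit in \eqref{lim}. By \eqref{r}, $\ve(c_0+r(u))\to0$ uniformly. Finally $\int V_0\,dY=2\sigma$ by \eqref{W}. So for every $\phi\in C(\bar\Omega)$,
$$\ve\int_\Omega g_+(u)\phi=\iint_S\big(V_0+O^*(\ve^{1/3})\big)\phi\,dx\,dY\to\int_\T2\sigma(x)\phi(x,0)\,dx=\int_\Gamma2|\nabla\omega|\,\phi\,d\mathcal H^1 .$$
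This is the second limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
Put $\varpi=f'/f$ and $a_j=f^{(j)}f^{j-1}/f'^{\,j}$. Differentiation gives
\begin{equation}\label{rec}
a_2=1-(1/\varpi)',\qquad a_{j+1}=a_j'/\varpi+a_j(ja_2-j+1).
\end{equation}

(a) The class of logarithmico-exponential functions is closed under differentiation, and each of them is eventually monotone \cite{Ha}. By l'H\^opital's rule, $t\varpi\to p$ and $a_2\to1-1/p\ne0$. If $a_j$ is bounded, then $a_j'$ is integrable, so the limit of $ta_j'$ must be zero. Hence $a_j'/\varpi\to0$, and $a_{j+1}$ is bounded by \eqref{rec}.

(b) For a rapidly increasing sequence $v_i$, let
$$\Xi(v)=\sum_i\int_{-\infty}^v\sech(v'-v_i)\,dv' .$$
Then $\Xi$ increases to infinity as slowly as we wish, and $|\Xi^{(j)}|\le C_j\Xi'$. Define $f$ by $t=\Xi(\log\log f)$, so that $f$ grows as fast as we wish. In the variable $v=\log\log f$ we have
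$$\varpi^{-1}\partial_t=e^{-v}\partial_v,\qquad a_2=1+e^{-v}(1-\Xi''/\Xi').$$
Thus $a_2\to1$, all its $v$-derivatives are bounded, and \eqref{rec} gives (G2). The function $e^f$ is increasing and convex for large $t$. It can therefore be continued to a smooth convex function on $\R$ which is constant near $-\infty$, and this function satisfies (G1) with $\nu=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACE} A. Ambrosetti, V. Coti Zelati, I. Ekeland, \emph{Symmetry breaking in Hamiltonian systems}, J. Differential Equations 67 (1987), 165--184.

\bibitem{AP} A. Ambrosetti, G. Prodi, \emph{On the inversion of some differentiable mappings with singularities between Banach spaces}, Ann. Mat. Pura Appl. 93 (1972), 231--246.

\bibitem{BP} M. S. Berger, E. Podolak, \emph{On the solutions of a nonlinear Dirichlet problem}, Indiana Univ. Math. J. 24 (1975), 837--846.

\bibitem{BL} G. D. Birkhoff, D. C. Lewis, \emph{On the periodic motions near a given periodic motion of a dynamical system}, Ann. Mat. Pura Appl. 12 (1934), 117--133.

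\bibitem{Da} E. N. Dancer, \emph{A counterexample to the Lazer-McKenna conjecture}, Nonlinear Anal. 13 (1989), 19--21.

\bibitem{DS} E. N. Dancer, S. Santra, \emph{On the superlinear Lazer-McKenna conjecture: the non-homogeneous case}, Adv. Differential Equations 12 (2007), 961--993.

\bibitem{DY1} E. N. Dancer, S. Yan, \emph{On the superlinear Lazer-McKenna conjecture}, J. Differential Equations 210 (2005), 317--351.

\bibitem{DY2} E. N. Dancer, S. Yan, \emph{On the superlinear Lazer-McKenna conjecture, part II}, Comm. Partial Differential Equations 30 (2005), 1331--1358.

\bibitem{DY3} E. N. Dancer, S. Yan, \emph{On the Lazer-McKenna conjecture involving critical and supercritical exponents}, Methods Appl. Anal. 15 (2008), 97--120.

\bibitem{DKW} M. del Pino, M. Kowalczyk, J. Wei, \emph{Concentration on curves for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 60 (2007), 113--146.

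\bibitem{DM} M. del Pino, C. Mu\~noz, \emph{The two-dimensional Lazer-McKenna conjecture for an exponential nonlinearity}, J. Differential Equations 231 (2006), 108--134.

\bibitem{OBR} J. M. do \'O, E. M. Barboza, B. Ribeiro, \emph{H\'enon type equations with one-sided exponential growth}, Topol. Methods Nonlinear Anal. 49 (2017), 783--816.

\bibitem{Dr} O. Druet, \emph{The critical Lazer-McKenna conjecture in low dimensions}, J. Differential Equations 245 (2008), 2199--2242.

\bibitem{Ha} G. H. Hardy, \emph{Orders of Infinity}, Cambridge University Press, 1910.

\bibitem{KS} G. Karali, C. Sourdis, \emph{The ground state of a Gross-Pitaevskii energy with general potential in the Thomas-Fermi limit}, arXiv:1205.5997.

\bibitem{KMM} Z. Khemiri, F. Mahmoudi, A. Messaoudi, \emph{Concentration on submanifolds for an Ambrosetti-Prodi type problem}, Calc. Var. Partial Differential Equations 56 (2017).

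\bibitem{KPV} M. Kowalczyk, A. Pistoia, G. Vaira, \emph{Maximal solution of the Liouville equation in doubly connected domains}, arXiv:1808.00127.

\bibitem{LM} A. C. Lazer, P. J. McKenna, \emph{On the number of solutions of a nonlinear Dirichlet problem}, J. Math. Anal. Appl. 84 (1981), 282--294.

\bibitem{LYY} G. Li, S. Yan, J. Yang, \emph{The Lazer-McKenna conjecture for an elliptic problem with critical growth}, Calc. Var. Partial Differential Equations 28 (2007), 471--508.

\bibitem{MM} A. Malchiodi, M. Montenegro, \emph{Boundary concentration phenomena for a singularly perturbed elliptic problem}, Comm. Pure Appl. Math. 55 (2002), 1507--1568.

\bibitem{Ren} Q. Ren, \emph{Solutions with clustering concentration layers to the Ambrosetti-Prodi type problem}, arXiv:2512.21600.

\bibitem{St} J. T. Stuart, \emph{On finite amplitude oscillations in laminar mixing layers}, J. Fluid Mech. 29 (1967), 417--440.

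\bibitem{WY} J. Wei, S. Yan, \emph{Lazer-McKenna conjecture: the critical case}, J. Funct. Anal. 244 (2007), 639--667.

\bibitem{Zh} Y. Zhang, \emph{The Lazer-McKenna conjecture for an anisotropic planar exponential nonlinearity with a singular source}, arXiv:2310.11782.

\end{thebibliography}
\end{document}
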